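\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\n}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title[Homogeneous Weingarten curvature problem]{Homogeneous Weingarten curvature problem and optimal conditions for regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalue problem of finding a closed star-shaped hypersurface in $\RR^{n+1}$ whose curvature $H_k/H_l$, $0\le l<k\le n$, is a multiple of $f(X/|X|)|X|^{l-k}$. We prove that every positive smooth $f$ admits a solution which is smooth except possibly at the origin, and that this singular point can occur if and only if $k<n$. It does not occur when $\varphi=f^{1/(k-l)}$ satisfies $|\n\log\varphi|\le 2.3055\ldots$ or $\max\varphi\le\sqrt2\min\varphi$. Both numbers are optimal among constants independent of the dimension. For even $f$ satisfying a convexity condition, we obtain a smooth strictly convex solution with no restriction on $\n f$.
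\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the following homogeneous Weingarten curvature problem.

\medskip
\textit{Let $f$ be a positive smooth function on $\Sn$. Are there a constant $\gamma>0$ and a closed hypersurface $\Sigma\subset\RR^{n+1}$, star-shaped about the origin, such that}
\begin{equation}\label{main}
\frac{H_k(\kappa(X))}{H_l(\kappa(X))}=\gamma\, f\Big(\frac{X}{|X|}\Big)|X|^{l-k}\quad ?
\end{equation}

\noindent Here $n\ge2$, $0\le l<k\le n$, and $H_j(\kappa)$ is the normalized $j$th elementary symmetric function of the principal curvatures. Since \eqref{main} is invariant under dilations, $\gamma$ is an eigenvalue. A hypersurface is \emph{admissible} if $H_1,\dots,H_k>0$ on it. A \emph{generalized solution} is a set $\Sigma=\{\rho(x)x:x\in\Sn\}$, where $\rho\ge0$ is continuous, not identically zero and smooth on $\{\rho>0\}$, such that $\Sigma\setminus\{0\}$ is admissible and satisfies \eqref{main}. We call it \emph{regular} if $\rho>0$ everywhere. The question above asks for a regular solution.

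Prescribing the curvature of a closed hypersurface as a function of position is Problem 59 in Yau's list \cite{Yau}. Star-shaped solutions of $H_k=g(X)$ were found by Bakelman-Kantor \cite{BK} and Treibergs-Wei \cite{TW} for $k=1$, by Oliker \cite{Ol} for $k=n$, and by Caffarelli-Nirenberg-Spruck \cite{CNS4} for all $k$. In these works $|X|^kg$ is nonincreasing along rays, and two concentric spheres serve as barriers. Equation \eqref{main} is the borderline case of the first assumption, and it has no such pair of barriers unless $f$ is constant. Uniqueness up to dilation goes back to Aeppli \cite{Ae}. Existence was proved by Delano\"e \cite{De} for the Gauss curvature, and by Treibergs \cite{Tr} for the mean curvature under a restriction on $\n f$. Guan-Lin-Ma \cite{GLM} extended these results as follows.

\begin{thmA}
Let $l=0$ and $1\le k\le n$. If $k<n$, assume that
\begin{equation}\label{glm}
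|\n\log f|<2k\quad\text{on }\Sn .
\end{equation}
Then \eqref{main} has a regular solution for exactly one $\gamma$, and it is unique up to dilation. It is strictly convex if, in addition, $|X|f(X/|X|)^{-1/k}$ is convex.
\end{thmA}

To our knowledge, it has remained open what happens for general $f$ when $k<n$, whether a restriction like \eqref{glm} is needed for all these $k$, and what the right constant is. We answer these questions, for quotients as well. The first result requires nothing of $f$.

\begin{thm}\label{thm1}
Let $0\le l<k\le n$. For every positive $f\in C^\infty(\Sn)$ there is a constant $\gamma(f)>0$ for which \eqref{main} has a generalized solution $\Sigma$ with H\"older continuous radial function. Moreover:
\begin{enumerate}
\item If $\gamma<\gamma(f)$, there is no generalized solution, and no closed embedded admissible solution in $\RR^{n+1}\setminus\{0\}$.
\item If a closed, connected, embedded, admissible hypersurface $\Sigma'$ encloses the origin and solves \eqref{main} for some $\gamma$, then $\gamma=\gamma(f)$, $\Sigma$ is regular, and $\Sigma'$ is a dilation of $\Sigma$.
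\end{enumerate}
\end{thm}

Thus the classical problem is solvable exactly when $\Sigma$ avoids the origin. To give conditions for this, we set
\begin{equation}\label{L}
L:=\min_{0<s<t<\pi/2}\ \frac1{t-s}\log\frac{\tan t}{\sin s}.
\end{equation}
The logarithm equals $\int_s^t\frac{2\,d\theta}{\sin2\theta}-\log\cos s$. Hence the quotient exceeds $2$ and tends to infinity at the boundary of the triangle, so the minimum exists and $L>2$. Numerically, $L=2.3055\ldots$

\begin{thm}\label{thm2}
The solution in Theorem \ref{thm1} is regular in each of the following cases:
\begin{enumerate}
\item $k=n$;
\item $\max f\le 2^{(k-l)/2}\min f$;
\item $|\n\log f|\le (k-l)L$.
\end{enumerate}
\end{thm}

Case (3) improves \eqref{glm}, and case (2) involves no derivative of $f$. Next we show that the singular point does occur, and that neither constant can be raised independently of $n$.

\begin{thm}\label{thm3}
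Let $0\le l<k$.
\begin{enumerate}
\item For every $n>k$ there is an even, positive $f\in C^\infty(\Sn)$ such that \eqref{main} has no regular solution for any $\gamma$.
\item Let $\ve>0$ and let $n$ be large in terms of $k,l,\ve$. Then such an $f$ can be found with $\max f\le(\sqrt2+\ve)^{k-l}\min f$, and another one with $|\n\log f|\le(k-l)(L+\ve)$.
\end{enumerate}
\end{thm}

We do not determine the best constants in a fixed dimension, and we make no uniqueness claim for singular solutions. For convex solutions, symmetry can take the place of \eqref{glm}.

\begin{thm}\label{thm4}
Let $\sigma$ be the round metric, and suppose that
\begin{equation}\label{cvx}
\n^2\big(f^{-\frac1{k-l}}\big)+f^{-\frac1{k-l}}\sigma\ge0 .
\end{equation}
Then the solution in Theorem \ref{thm1} can be taken so that $\{sX:X\in\Sigma,\ 0\le s\le1\}$ is a convex body. If $f$ is also even, then $\Sigma$ is regular, origin-symmetric and strictly convex. For $k<n$, condition \eqref{cvx} alone does not guarantee a regular solution.
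\end{thm}

As a consequence, for such data the spherical barriers of \cite{BK,TW,Ol,CNS4} can be replaced by a necessary and sufficient condition.

\begin{cor}\label{cor}
Let $g$ be positive and smooth on $\RR^{n+1}\setminus\{0\}$, and put $f_r(x)=r^{k-l}g(rx)$. Assume that $\partial_rf_r<0$, and that each $f_r$ either falls under Theorem \ref{thm2} or is even and satisfies \eqref{cvx}. Then $H_k/H_l=g(X)$ is solved by a closed admissible radial graph if and only if $\gamma(f_{r_1})\le1\le\gamma(f_{r_2})$ for some $r_1<r_2$.
\end{cor}

Our method comes from the work of Mei-Wang-Weng \cite{MWW} on the $L_p$ quotient curvature problem, where the datum is a function of the normal $\nu$. At the scale invariant exponent they perturb the exponent, as in \cite{HMS}, and pass to the limit by a logarithmic gradient estimate. Below that exponent they follow Guan-Xia \cite{GX}, Guan \cite{G} and Hu-Ivaki \cite{HI}, and prevent symmetric convex solutions from collapsing by the weighted estimate
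\begin{equation}\label{wt}
\frac{|X|^2}{\langle X,\nu\rangle^{\beta}}\le N\max_\Sigma|X|^{2-\beta}.
\end{equation}
We use the same kind of perturbation, but by Theorem \ref{thm3} no uniform logarithmic gradient estimate is available. We observe that \eqref{wt} still holds, without convexity or symmetry, and that it suffices for passing to the limit. The optimal constants come from a two-point analogue of \eqref{wt}. Two-point maximum principles are a standard tool, see Andrews-Clutterbuck \cite{AC}. Here the two points carry unequal weights, so that the hypersurface is almost conical at one of them.

\medskip
\textbf{Organization of the paper.} Section \ref{s2} contains algebraic facts and formulas for radial graphs. In Section \ref{s3} we derive \eqref{wt} and a curvature bound away from the origin, and prove Theorem \ref{thm1}. Section \ref{s4} contains the two-point estimate and the proofs of Theorems \ref{thm2} and \ref{thm3}. Theorem \ref{thm4} and Corollary \ref{cor} are proved in Section \ref{s5}.

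\section{Preliminaries}\label{s2}

Let $\Gamma_k=\{\lambda\in\RR^n:H_1(\lambda),\dots,H_k(\lambda)>0\}$, and put
\[
F=\Big(\frac{H_k}{H_l}\Big)^{\frac1{k-l}},\qquad \varphi=f^{\frac1{k-l}},\qquad \tau=\gamma^{\frac1{k-l}} .
\]
Then \eqref{main} reads
\begin{equation}\label{main2}
|X|F(\kappa)=\tau\varphi(X/|X|).
\end{equation}
We also regard $F$ as a function of symmetric matrices, with derivatives $F^{ij}$ and $F^{ij,rs}$. At $\diag(\lambda)$ we write $\cT=\sum F^{ii}$ and $\cS=\sum F^{ii}\lambda_i^2$.

\begin{lem}\label{alg}
The following properties hold on the convex cone $\Gamma_k$.
\begin{enumerate}
\item $F$ is elliptic, concave and homogeneous of degree one, and it extends continuously by zero to $\partial\Gamma_k$. In particular $F(A+A')\ge F(A)+F(A')$, $F\le H_1$ and $\cT\ge1$.
\item If $\lambda_1\ge\dots\ge\lambda_n$, then $F^{11}\le\dots\le F^{nn}$, and for symmetric $Y$,
\[
-F^{ij,rs}Y_{ij}Y_{rs}\ge2\sum_{\lambda_i<\lambda_1}\frac{F^{ii}-F^{11}}{\lambda_1-\lambda_i}Y_{1i}^2 .
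\]
\item If all $\lambda_i>0$, then $F^{ij,rs}Y_{ij}Y_{rs}+2\sum_{i,j}F^{ii}Y_{ij}^2/\lambda_j\ge2(F^{ij}Y_{ij})^2/F$.
\item $\cS\ge F^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2), see \cite{Sp}. Item (3) expresses the concavity of $1/F(A^{-1})=(H_{n-l}/H_{n-k})^{1/(k-l)}(A)$. By Newton's inequalities, $H_{j+1}/H_j$ is nonincreasing for $0\le j\le k$, where $H_{n+1}=0$. Hence
\[
(k-l)\frac{\cS}{F}=(n-l)\frac{H_{l+1}}{H_l}-(n-k)\frac{H_{k+1}}{H_k}\ge(k-l)\frac{H_{l+1}}{H_l}\ge(k-l)F.\qedhere
\]
\end{proof}

For $k<n$ we set $c_0=F(0,1,\dots,1)=\big(\frac{n-k}{n-l}\big)^{1/(k-l)}\in(0,1)$. The next lemma is a Riccati comparison for parallel hypersurfaces in $\Sn$.

\begin{lem}\label{ric}
Let $k<n$, $t\in(0,\pi/2)$ and $0\le d<s_i<\pi$ for $2\le i\le n$. Suppose that $(0,\cot s_2,\dots,\cot s_n)$ lies in $\Gamma_k$ and that $F\ge c_0\cot t$ there. Then $d<t$ and
\[
F\big(0,\cot(s_2-d),\dots,\cot(s_n-d)\big)\ge c_0\cot(t-d).
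\]
\end{lem}

\begin{proof}
The function $G=F(0,\cdot)/c_0$ is the same normalized quotient in $n-1$ variables. For $r\in[0,d]$, the numbers $\mu_i(r)=\cot(s_i-r)$ satisfy $\mu_i'=1+\mu_i^2$, so $\mu(r)$ stays in $\Gamma_k$. Lemma \ref{alg} (1) and (4) give $\frac{d}{dr}G(\mu)\ge1+G(\mu)^2$. Therefore $0<\arccot G(\mu(d))\le t-d$.
\end{proof}

Let $\Sigma$ be the radial graph of $\rho=e^v$, and let $W=\sqrt{1+|\n v|^2}$. Its support function is $u=\langle X,\nu\rangle=\rho/W$, and the numbers $\rho\kappa_i$ are the eigenvalues of
\begin{equation}\label{B}
B[v]=\frac1W\big(I-P\,\n^2v\,P\big),\qquad P=(I+\n v\otimes\n v)^{-1/2}.
\end{equation}
Thus $|X|F(\kappa)=F(B[v])$, and $B[v]\ge B[w]$ at a local maximum of $v-w$.

Suppose that $F(\kappa)=\Psi(X)$ on $\Sigma$. Let $\cL=F^{ij}\n_i\n_j$, taken with the connection of $\Sigma$, and let $D$ be the Euclidean derivative. In a principal frame, the Gauss and Codazzi equations give
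\begin{align}
\cL\big(\tfrac12|X|^2\big)&=\cT-u\Psi,\label{e1}\\
\cL u&=\langle X-u\nu,D\Psi\rangle+\Psi-u\cS,\label{e2}\\
F^{ii}h_{11ii}&=-F^{ij,rs}h_{ij1}h_{rs1}+D^2\Psi(e_1,e_1)-\kappa_1D_\nu\Psi+\Psi\kappa_1^2-\cS\kappa_1.\label{e3}
\end{align}

\section{Case of arbitrary $f$}\label{s3}

\subsection{A priori estimates}
In this subsection $\Sigma$ is a closed, smooth, admissible radial graph with $F(\kappa)=\Psi(X)$, where $\Psi$ is positive and smooth on $\RR^{n+1}\setminus\{0\}$. We begin with \eqref{wt}, for $\beta=2/m$. The test function is that of \cite[Lemma 4.1]{MWW} and \cite{HI}.

\begin{lem}\label{grad}
Suppose that $\langle X,D\Psi\rangle+\Psi\le0$ and $\rho\Psi+\rho^2|D\Psi|\le m/2$ on $\Sigma$, where $m\ge2$. Then
\[
\frac{\rho^m}{u}\le m\max\rho^{m-1}.
\]
In particular, if $\max\rho=1$, then $\rho^{m-1}$ has Lipschitz constant at most $m^2$ on $\Sn$.
\end{lem}

\begin{proof}
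By \eqref{e2}, $\cL u\le u|D\Psi|$. At a maximum point of $m\log\rho-\log u$ we have $\n\log u=m\n\log\rho$, so \eqref{e1} yields
\[
0\ge \frac{m(\cT-u\Psi)}{\rho^2}-|D\Psi|+(m^2-2m)F^{ij}(\log\rho)_i(\log\rho)_j\ge\frac m{\rho^2}\Big(\frac12-u\Psi\Big).
\]
Hence $\rho/u\le2\rho\Psi\le m$ at this point, which proves the estimate. The last claim follows because $|\n\rho|\le\rho W=\rho^2/u$ on $\Sn$.
\end{proof}

The second estimate is of Pogorelov type. We treat the third order terms as Chou-Wang \cite{CW} and Sheng-Urbas-Wang \cite{SUW} do.

\begin{lem}\label{curv}
Let $\max\rho\le1$ and $0<r<1$. Suppose that $u\ge2a>0$ on $\Sigma\cap\{|X|\ge r\}$. Then $(|X|^2-r^2)^4|\kappa|\le C$ on this set. The constant depends only on $n$, $a$, and bounds for $1/\Psi$ and $\|\Psi\|_{C^2}$ on $\{r\le|X|\le1\}$.
\end{lem}

\begin{proof}
Let $\kappa_1\ge\dots\ge\kappa_n$. Since $H_1>0$, it suffices to bound $\kappa_1$. Put $\chi=\frac12(|X|^2-r^2)$ and $b=1-a/2$. As $u\le1$, we have $bu/(u-a)\ge1+a/2$. Consider a maximum point of
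\[
\log\kappa_1-b\log(u-a)+4\log\chi
\]
in $\{\chi>0\}$. It is enough to show that $\chi\kappa_1\le C$ there, and we may assume $\kappa_1\ge1$. As usual we replace $\kappa_1$ by $h_{11}$. Write
\[
p_i=\frac{h_{11i}}{\kappa_1},\qquad w_i=\frac{u_i}{u-a},\qquad z_i=\frac{\chi_i}{\chi},
\]
so that $p_i=bw_i-4z_i$. From \eqref{e1}--\eqref{e3} and Lemma \ref{alg} (2),
\begin{equation}\label{c1}
0\ge\Psi\kappa_1-\frac C\chi+\frac a2\cS+E+\sum_iF^{ii}\big(bw_i^2-p_i^2-4z_i^2\big),
\end{equation}
where
\[
E=2\kappa_1\sum_{\kappa_i<\kappa_1}\frac{F^{ii}-F^{11}}{\kappa_1-\kappa_i}p_i^2\ge0 .
\]
Since $p_i^2\le bw_i^2+16z_i^2/(1-b)$, the $i$th term of the last sum in \eqref{c1} is at least $-CF^{ii}/\chi^2$.

Suppose first that $\kappa_n\le-\kappa_1/5$. Then $\cS\ge\cT\kappa_1^2/(25n)$, so $\frac a2\cS$ absorbs the whole sum when $\chi\kappa_1$ is large.

Suppose next that $\kappa_n>-\kappa_1/5$, and let $J=\{i:F^{ii}>10F^{11}\}$. The terms with $i\notin J$ are absorbed by $\frac a2\cS\ge\frac a2F^{11}\kappa_1^2$ when $\chi\kappa_1$ is large. The terms with $i\in J$ are absorbed by $E$, because
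\[
E\ge\frac32\sum_{i\in J}F^{ii}p_i^2,\qquad 4z_i^2=\frac14(bw_i-p_i)^2\le bw_i^2+\frac12p_i^2 .
\]
In both cases, either $\chi\kappa_1\le C$ or \eqref{c1} gives $\Psi\kappa_1\le C/\chi$. This proves the lemma.
\end{proof}

These estimates allow the continuity method of \cite{CNS4} to be used for all $l<k$.

\begin{lem}\label{cont}
Let $\psi_t$, $t\in[0,1]$, be a smooth family of positive functions on $\RR^{n+1}\setminus\{0\}$ with negative radial derivative. Suppose that all closed admissible radial graphs with $|X|F(\kappa)=\psi_t(X)$ lie in a fixed compact subset of $\RR^{n+1}\setminus\{0\}$, and that one exists for $t=0$. Then there is exactly one for each $t$, and it depends continuously on $t$ in $C^2$.
\end{lem}

\begin{proof}
The equation is $F(B[v])=\psi_t(e^vx)$, and its right side has negative derivative in $v$. The maximum principle gives uniqueness and the invertibility of the linearization, hence openness. Lemmas \ref{grad} and \ref{curv}, applied after a fixed dilation, bound $v$ in $C^2$. So $B[v]$ stays in a compact subset of $\Gamma_k$. The Evans-Krylov and Schauder estimates then give closedness.
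\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
For $\ve\in(0,1)$ consider
\begin{equation}\label{path}
|X|F(\kappa)=\varphi_t^{1+\ve}|X|^{-\ve},\qquad \varphi_t=\big(1-t+t\varphi^{-1}\big)^{-1}.
\end{equation}
The unit sphere solves this for $t=0$. We have $B[v]\ge I$ at a maximum of $v$ and $B[v]\le I$ at a minimum. Hence every solution satisfies
\begin{equation}\label{c0}
\min\varphi_t^{1+\ve}\le\rho^\ve\le\max\varphi_t^{1+\ve}.
\end{equation}
Lemma \ref{cont} provides a solution for $t=1$. We dilate it to a hypersurface $\Sigma_\ve$ whose radial function $\rho_\ve=e^{v_\ve}$ has maximum $1$. Then
\begin{equation}\label{app}
F(B[v_\ve])=\tau_\ve\varphi^{1+\ve}e^{-\ve v_\ve},\qquad(\max\varphi)^{-1-\ve}\le\tau_\ve\le(\min\varphi)^{-1-\ve}.
\end{equation}

By \eqref{c0}, $|X|F(\kappa)\le(\max\varphi/\min\varphi)^2$ on $\Sigma_\ve$. Thus Lemma \ref{grad} applies to $\Psi=\tau_\ve(\varphi/|X|)^{1+\ve}$ with $m$ independent of $\ve$. Along a sequence $\ve\to0$, which we fix from now on, $\rho_\ve$ converges uniformly to a function $\rho$ with $\max\rho=1$ and $\rho^{m-1}$ Lipschitz, and
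\begin{equation}\label{tau}
\tau_\ve\to\tau\in\big[1/\max\varphi,\ 1/\min\varphi\big].
\end{equation}
Lemma \ref{grad} also gives $u\ge r^m/m$ on $\Sigma_\ve\cap\{|X|\ge r\}$. By Lemma \ref{curv}, $v_\ve$ is bounded in $C^2$ on compact subsets of $\{\rho>0\}$. Interior Evans-Krylov and Schauder estimates show that the convergence is smooth there. Hence $\rho$ defines a generalized solution $\Sigma$ of \eqref{main2}. We set $\gamma(f)=\tau^{k-l}$.

(1) Let $\Sigma'$ be a solution of either kind, with constant $\tau'$. Some dilation of $\Sigma_\ve$ encloses $\Sigma'$ and touches it at a point $X\ne0$. Comparing curvatures there and using $v_\ve\le0$, we get $\tau'\varphi\ge\tau_\ve\varphi^{1+\ve}$ at $X/|X|$. Letting $\ve\to0$ gives $\tau'\ge\tau$. In particular, $\gamma(f)$ does not depend on the chosen sequence.

(2) Let $\Omega'$ be the domain enclosed by $\Sigma'$, and let $K=\{sX:X\in\Sigma,\ 0\le s\le1\}$. Take the largest $c>0$ with $cK\subset\overline{\Omega'}$. Then $c\Sigma$ touches $\Sigma'$ from inside at a point other than the origin. This gives $\tau\ge\tau'$, so $\tau=\tau'$ by (1). By the strong maximum principle, the contact set is open and closed in $c\Sigma\setminus\{0\}$. It therefore contains the graph over a component $U$ of $\{\rho>0\}$. Since $0\notin\Sigma'$, the function $\rho$ has a positive lower bound on $U$. Hence $U=\Sn$ and $\Sigma'=c\Sigma$.
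\end{proof}

\section{Case of slowly varying $f$}\label{s4}

\subsection{A priori estimates}
Fix a continuous nondecreasing function $\alpha:[0,\pi]\to(0,\pi/2)$. Then $\omega(d)=\int_0^d\cot\alpha$ is increasing and concave. The two-point analogue of \eqref{wt} is
\[
\frac{\rho(x)}{\rho(y)^\delta}\le e^{\omega(\dist(x,y))}\max\rho^{1-\delta}.
\]
The next lemma describes what happens when it fails.

\begin{lem}\label{two}
Let $v\in C^2(\Sn)$ satisfy $B[v]\in\Gamma_k$ and $\delta\osc v>\omega(\pi)$, where $0<\delta<1$. Then there are points $x,y$ at distance $d\in(0,\pi)$, and numbers $t_2,\dots,t_n\in(d,\pi)$, with the following properties. Put $\alpha=\alpha(d)$ and $\eta=\delta\tan\alpha$. Then $v(x)\ge\max v-\omega(\pi)$, and in a suitable frame
\begin{equation}\label{atx}
B[v](x)\ge\sin\alpha\,I+\cos\alpha\,\diag\big(0,\cot(t_2-d),\dots,\cot(t_n-d)\big).
\end{equation}
Moreover,
\begin{equation}\label{aty}
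\lambda:=(\eta,\eta+\cot t_2,\dots,\eta+\cot t_n)\in\Gamma_k,\qquad F(\lambda)\ge F(B[v](y)).
\end{equation}
\end{lem}

\begin{proof}
Let $(x,y)$ maximize
\[
Z(x,y)=v(x)-\delta v(y)-\omega(\dist(x,y)).
\]
The hypothesis gives $\max Z>(1-\delta)\max v$, so $x\ne y$. Replacing $x$ by a maximum point of $v$ shows that $v(x)\ge\max v-\omega(\pi)$.

Put $q=\cot\alpha(d)>0$. Since $\omega$ lies below its tangent line at $d$, the pair $(x,y)$ also maximizes $v(x)-\delta v(y)-q\dist(x,y)$. This excludes $d=\pi$, for then the distance would decrease at unit rate whichever way $x$ moves.

Let $e_1,\dots,e_n$ be a parallel orthonormal frame along the minimizing geodesic from $y$ to $x$, with $e_1$ its tangent. The first order conditions are $\n v(x)=qe_1$ and $\delta\n v(y)=qe_1$. The second variation formula for length gives, for $\xi\in T_x\Sn$ and $\zeta\in T_y\Sn$,
\begin{equation}\label{second}
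\n^2v(x)(\xi,\xi)\le\delta\n^2v(y)(\zeta,\zeta)+q\sum_{i\ge2}\Big[(\xi_i^2+\zeta_i^2)\cot d-\frac{2\xi_i\zeta_i}{\sin d}\Big].
\end{equation}
Rotate $e_2,\dots,e_n$ so that $(v_{ij}(y))_{i,j\ge2}$ is diagonal, and define $t_i\in(0,\pi)$ by $\delta v_{ii}(y)=-q\cot t_i$. For $\zeta_1=0$, the right side of \eqref{second} is
\[
q\sum_{i\ge2}\Big[\xi_i^2\cot d+\zeta_i^2(\cot d-\cot t_i)-\frac{2\xi_i\zeta_i}{\sin d}\Big].
\]
It is bounded below in $\zeta$ for every $\xi$, which forces $t_i>d$. Minimizing in $\zeta$, we obtain
\[
\n^2v(x)(\xi,\xi)\le-q\sum_{i\ge2}\xi_i^2\cot(t_i-d).
\]
At $x$ we have $1/W=\sin\alpha$ and $P=\diag(1/W,1,\dots,1)$. So \eqref{atx} follows from \eqref{B}.

Taking $\xi=0$ and $\zeta=e_1$ in \eqref{second} gives $v_{11}(y)\ge0$. At $y$ we have $|\n v|=1/\eta$, so $W\eta\ge1$. By \eqref{B}, the diagonal entries of $B[v](y)$ are at most the corresponding entries of $\lambda/(W\eta)$. The diagonal part of a matrix is the average of its conjugates by the matrices $\diag(\pm1,\dots,\pm1)$. Hence \eqref{aty} follows from the convexity of $\Gamma_k$ and Lemma \ref{alg} (1).
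\end{proof}

We apply this to the approximate solutions. Suppose that $\Sigma$ is not regular. Then $\osc v_\ve\to\infty$, so Lemma \ref{two} applies to $v_\ve$ with $\delta=(\osc v_\ve)^{-1/2}\to0$. Thus $\eta\to0$, and by \eqref{app} the resulting points satisfy
\begin{equation}\label{xy}
F(B[v_\ve](x_\ve))\le\tau_\ve\varphi(x_\ve)^{1+\ve}e^{\ve\omega(\pi)},\qquad F(B[v_\ve](y_\ve))\ge\tau_\ve\varphi(y_\ve)^{1+\ve}.
\end{equation}

\begin{lem}\label{key}
Suppose that $\Sigma$ is not regular. Then $k<n$. Moreover, for each function $\alpha$ as above there are $x,y\in\Sn$ and $t\in(0,\pi/2)$ such that $d:=\dist(x,y)<t$ and
\begin{equation}\label{keyineq}
\tau\varphi(y)=c_0\cot t,\qquad\tau\varphi(x)\ge\sin\alpha(d)+c_0\cos\alpha(d)\cot(t-d).
\end{equation}
\end{lem}

\begin{proof}
Assume first that $k=n$. Since $\cot(t_i-d)\ge\cot t_i$, \eqref{atx} gives
\[
B[v_\ve](x_\ve)\ge(1-\delta)\sin\alpha\,I+\cos\alpha\,\diag(\lambda)\ge c\,(I+\diag(\lambda)),
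\]
with $c>0$ independent of $\ve$. Reorder $\lambda$ so that $\lambda_1\ge\dots\ge\lambda_n>0$. For such vectors, $F^{n-l}$ is comparable to the product of the last $n-l$ entries. So \eqref{xy} implies $\prod_{i>l}(1+\lambda_i)\le C$, and hence $F(\lambda)^{n-l}\le C\lambda_n\le C\eta\to0$. This contradicts \eqref{aty} and \eqref{xy}. Therefore $k<n$.

Now $(-1,n,\dots,n)\in\Gamma_k$. Put $\eta'=(n+1)\eta$, and define $s_i\in(0,\pi)$ by $\cot s_i=\cot t_i+\eta'$. Adding $\eta(-1,n,\dots,n)$ to $\lambda$, we find that $(0,\cot s_2,\dots,\cot s_n)\in\Gamma_k$ and
\[
F(0,\cot s_2,\dots,\cot s_n)\ge\tau_\ve\varphi(y_\ve)^{1+\ve}=:c_0\cot t_\ve,\qquad t_\ve\in(0,\pi/2).
\]
Let $d'=\max(d-\eta',0)$. Since $|\cot'|\ge1$, we have $t_i\le s_i+\eta'$. Treating the cases $d\ge\eta'$ and $d<\eta'$ separately, we obtain
\[
s_i>d',\qquad \cot(t_i-d)\ge\cot(s_i-d')-\eta'.
\]
For small $\ve$, it follows from \eqref{atx}, Lemma \ref{alg} (1) and Lemma \ref{ric} that $d'<t_\ve$ and
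\[
F(B[v_\ve](x_\ve))\ge\big(1-(n+1)\delta\big)\sin\alpha+c_0\cos\alpha\cot(t_\ve-d').
\]
The left side is bounded by \eqref{xy}, so $t_\ve-d'$ stays away from zero. Passing to a subsequence along which $x_\ve$ and $y_\ve$ converge gives \eqref{keyineq}.
\end{proof}

For case (3) of Theorem \ref{thm2} we need a particular choice of $\alpha$.

\begin{lem}\label{alpha}
For every $M>0$ there is a continuous nondecreasing $\alpha:[0,\pi]\to(0,\pi/2)$ such that
\begin{equation}\label{star}
\sin\alpha(d)+\cos\alpha(d)\cot(t-d)\ge e^{Ld}\cot t
\end{equation}
whenever $0\le d<t<\pi/2$ and $\cot t\le M$.
\end{lem}

\begin{proof}
Define $\theta_1\in(0,\pi/4)$ by $\sin2\theta_1=2/L$. The functions
\[
a(\theta)=\arctan(\sin\theta\cos\theta),\qquad d(\theta)=\theta-a(\theta)
\]
are positive and strictly increasing on $(0,\theta_1]$. Choose a small $\theta_0\in(0,\theta_1)$, and put $a_j=a(\theta_j)$ and $d_j=d(\theta_j)$. Note that $\cot a_1=L$. We set $\alpha(d(\theta))=a(\theta)$ for $\theta_0\le\theta\le\theta_1$, $\alpha=a_0$ on $[0,d_0]$, and $\alpha=a_1$ on $[d_1,\pi]$.

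\emph{Case $d\le d_0$.} It suffices to have $\sin a_0\ge M(e^{Ld_0}-\cos a_0)$. This holds for small $\theta_0$, since $a_0\sim\theta_0$ and $d_0=O(\theta_0^3)$.

\emph{Case $d=d(\theta)\in[d_0,d_1]$.} Write $a=a(\theta)$ and $\mu=\cot t<\cot d$. As
\[
\cot(t-d)=\frac{1+\mu\cot d}{\cot d-\mu},
\]
the left side of \eqref{star} is convex in $\mu$. At $t=\theta$ its value is $1/\sin a$, and its slope is $\cos a\sin^2\theta/\sin^2a=\tan\theta/\sin a$. So the tangent line there is $\mu\tan\theta/\sin a$. By \eqref{L}, this is at least $e^{L(\theta-a)}\mu=e^{Ld}\mu$.

\emph{Case $d\ge d_1$.} Let $p(s)=e^{Ls}(\sin a_1+\cos a_1\cot s)$. Then \eqref{star} says that $p(t-d)\ge e^{Lt}\cot t$. We compute
\[
p'(s)=e^{Ls}\cos a_1\,\cot s\,(L-\cot s),
\]
so $p$ decreases on $(0,a_1]$ and increases on $[a_1,\pi/2)$. If $t>a_1$, then \eqref{L} gives
\[
p(t-d)\ge p(a_1)=\frac{e^{La_1}}{\sin a_1}\ge e^{Lt}\cot t .
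\]
If $t\le a_1$, then $p(t-d)\ge p(t-d_1)\ge e^{Lt}\cot t$ by the previous case.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Suppose that $\Sigma$ is not regular. By Lemma \ref{key}, $k<n$, so (1) fails.

Take $\alpha\equiv\pi/4$ in Lemma \ref{key}, and recall from \eqref{tau} that $\tau\min\varphi\le1$. If $d>0$, then \eqref{keyineq} gives
\[
\tau\varphi(x)>\frac{1+\tau\varphi(y)}{\sqrt2}\ge\sqrt2\,\tau\min\varphi .
\]
If $d=0$, then $x=y$, and it gives $\tau\varphi(x)\ge1+\sqrt2>\sqrt2\,\tau\min\varphi$. So (2) fails.

Finally, take $\alpha$ from Lemma \ref{alpha} with $M=\tau\max\varphi/c_0$. Since $c_0<1$, \eqref{keyineq} and \eqref{star} give
\[
\tau\varphi(x)>c_0e^{Ld}\cot t=e^{Ld}\tau\varphi(y).
\]
So $\log\varphi$ is not $L$-Lipschitz, and (3) fails.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
We compare a solution with two hypersurfaces of revolution. Write $X=(X',z)\in\RR^n\times\RR$, and let $\theta$ now denote the distance on $\Sn$ from the north pole.

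\begin{lem}\label{nec}
Suppose that \eqref{main2} has a regular solution. Let $0<s<s'<\pi/2$, and let $t\in(0,\pi/2)$ satisfy $n\cos^2t>k$. Then
\begin{align}
\tau\min_{\theta\le s'}\varphi&\le\frac1{\sin s}+\frac2{n(s'-s)},\label{up}\\
\tau\max_{t\le\theta\le\pi-t}\varphi&\ge\min(1,\cot t)\Big(\frac{n\cos^2t-k}{n\cos^2t-l}\Big)^{\frac1{k-l}}.\label{low}
\end{align}
\end{lem}

\begin{proof}
Choose a smooth $q:[0,s']\to[0,1]$ with $q=0$ on $[0,s]$, $q<1$ on $[0,s')$, $q(s')=1$ and $0\le q'\le2/(s'-s)$. Let $w=w(\theta)$ satisfy $w'=-q/\sqrt{1-q^2}$ on the cap $\{\theta<s'\}$. Since $w'\to-\infty$ as $\theta\to s'$, the function $v-w$ has an interior minimum. There $B[v]\le B[w]$, and so
\[
\tau\varphi\le H_1(B[w])=\sqrt{1-q^2}+\frac{n-1}nq\cot\theta+\frac{q'}n\le\sqrt{1-q^2}+q\cot s+\frac{q'}n .
\]
The Cauchy-Schwarz inequality gives \eqref{up}.

Next, $Q=\frac12(|X'|^2-z^2\tan^2t)$ has a positive maximum on $\Sigma$, at a point with $t<\theta<\pi-t$. There $DQ=N\nu$, and $N>0$ because $Nu=2Q$. The second order condition is $Nh\ge D^2Q|_{T\Sigma}$. The latter form has $n-1$ eigenvalues equal to $1$, and the remaining one is at least $-\tan^2t$. We have
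\[
H_j(-\tan^2t,1,\dots,1)=1-\frac j{n\cos^2t}>0\qquad\text{for }j\le k.
\]
Also, $Q>0$ implies $N^2=|X'|^2+z^2\tan^4t\le\max(1,\tan^2t)|X|^2$. These facts give \eqref{low}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $0<s<s'<t<\pi/2$ and $A>1$. Choose an even smooth $\varphi=\varphi(\theta)$ with values in $[1,A]$, equal to $A$ for $\theta\le s'$ and to $1$ for $t\le\theta\le\pi-t$. We can arrange that $\max|\n\log\varphi|$ is as close to $(\log A)/(t-s')$ as we like. If $n\cos^2t>k$, then by Lemma \ref{nec} there is no regular solution once
\[
A>A_n:=\Big(\frac1{\sin s}+\frac2{n(s'-s)}\Big)\max(1,\tan t)\Big(\frac{n\cos^2t-l}{n\cos^2t-k}\Big)^{\frac1{k-l}}.
\]
For $n>k$ we may take $t$ small and $A$ large. This proves (1).

For fixed $s,s',t$ we have $A_n\to\max(1,\tan t)/\sin s$ as $n\to\infty$. Taking $t=\pi/4$ and $s$ close to $t$ proves the first claim in (2).

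For the second claim, let $(s,t)$ be a minimizer in \eqref{L}. Then $t$ is a local minimum of $\log\tan t-Lt$. This function is strictly concave on $(0,\pi/4)$, so $t\ge\pi/4$. Hence $A_n\to e^{L(t-s)}$. It remains to take $s'$ close to $s$, then $A$ slightly above $e^{L(t-s)}$, and then $n$ large.
\end{proof}

\section{Case of convex solutions}\label{s5}

\subsection{A convexity criterion}
The following lemma is a case of the constant rank theorems of Guan-Lin-Ma \cite{GLM} and Bian-Guan \cite{BG}. We include a proof by the viscosity method of Bryan-Ivaki-Scheuer \cite{BIS}.

\begin{lem}\label{rank}
Let $\Sigma$ be a closed, connected, smooth, admissible hypersurface with $F(\kappa)=\Psi(X)$, where $1/\Psi$ is smooth, positive and locally convex near $\Sigma$. If all $\kappa_i\ge0$, then all $\kappa_i>0$.
\end{lem}

\begin{proof}
In this proof $\kappa_1$ is the smallest curvature, and constants may depend on $\Sigma$. Let a smooth function $\xi$ touch $\kappa_1$ from below at a point where $\kappa_1$ has multiplicity $\mu$. By \cite[Lemma 5]{BCD}, at this point
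\[
h_{abi}=\xi_i\delta_{ab}\quad(a,b\le\mu),\qquad \xi_{ii}\le h_{11ii}-2\sum_{j>\mu}\frac{h_{1ji}^2}{\kappa_j-\kappa_1}.
\]
Put $Y_{ij}=h_{ij1}$ for $i,j>\mu$, and $Y_{ij}=0$ otherwise. By the Codazzi equations, $h_{ij1}=Y_{ij}+O(|\n\xi|)$. Hence $F^{ij}Y_{ij}=D_1\Psi+O(|\n\xi|)$. Lemma \ref{alg} (3) holds for this $Y$ even if $\kappa_1=0$, by continuity. So \eqref{e3} gives
\begin{align*}
\cL\xi&\le-F^{ij,rs}Y_{ij}Y_{rs}-2\sum_{i,j>\mu}\frac{F^{ii}Y_{ij}^2}{\kappa_j}+D^2\Psi(e_1,e_1)+C(\xi+|\n\xi|)\\
&\le D^2\Psi(e_1,e_1)-\frac{2(D_1\Psi)^2}{\Psi}+C(\xi+|\n\xi|)\le C(\xi+|\n\xi|).
\end{align*}
The last step uses the convexity of $1/\Psi$. By the strong maximum principle for viscosity supersolutions, either $\kappa_1>0$ everywhere or $\kappa_1\equiv0$. The second alternative fails at a point where $|X|$ is largest.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
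By \eqref{cvx}, the function $|X|/\varphi_t(X/|X|)$ is convex for each $t\in[0,1]$, and so is its power $1+\ve$. Hence Lemma \ref{rank} applies to \eqref{path}. The set of $t$ for which the solution is strictly convex is therefore open and closed, and it contains $0$. Thus each $\Sigma_\ve$ is strictly convex, and the limit $K=\{sX:X\in\Sigma,\ 0\le s\le1\}$ is convex. It has interior points, since $\rho$ is continuous and $\max\rho=1$.

If $f$ is even, then $\rho_\ve$ is even by the uniqueness in Lemma \ref{cont}. So $K=-K$, and the origin is an interior point of $K$. Hence $\Sigma$ is regular, and it is strictly convex by Lemma \ref{rank}.

For the last claim, let $k<n$ and $1/\varphi=1+\delta^2-\cos\theta$, with $\delta>0$ small. Then \eqref{cvx} holds strictly, and $\varphi\ge1/(3\delta^2)$ for $\theta\le2\delta$. If a regular solution existed, \eqref{up} with $s=\delta$ and $s'=2\delta$ would give $\tau\le C\delta$. But \eqref{low}, for a fixed small $t$, gives $\tau\ge c>0$ independently of $\delta$. This is a contradiction for small $\delta$.
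\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Put $\psi=|X|g^{1/(k-l)}$, so that the equation is $|X|F(\kappa)=\psi(X)$. Given $r_1<r_2$, let $\Sigma_j$ be the regular solution of \eqref{main} for $f_{r_j}$, with radial function $e^{v_j}$ and constant $\tau_j$. Then $F(B[v_j])=\tau_j\psi(r_jx)$.

Suppose that a solution $e^v$ exists, and choose $r_1<r_2$ with $r_1\le e^v\le r_2$. At a maximum of $v-v_1$ we have $\tau_1\psi(r_1x)\le\psi(e^vx)\le\psi(r_1x)$, so $\tau_1\le1$. A minimum of $v-v_2$ gives $\tau_2\ge1$ in the same way.

Conversely, let $\tau_1\le1\le\tau_2$. Dilate so that $e^{v_1}\le r_1$ and $e^{v_2}\ge r_2$. Fix $r_0\in(r_1,r_2)$, and let $\psi_t=t\psi+(1-t)(r_0/|X|)^N$. For large $N$ and all $t\in[0,1]$, we have $|X|F\le\psi_t$ on $\Sigma_1$ and $|X|F\ge\psi_t$ on $\Sigma_2$. By the maximum principle, every solution for $\psi_t$ satisfies $v_1\le v\le v_2$. The sphere of radius $r_0$ is a solution for $t=0$, so Lemma \ref{cont} gives one for $t=1$.
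\end{proof}

\begin{thebibliography}{99}
\bibitem{Ae} A. Aeppli, On the uniqueness of compact solutions for certain elliptic differential equations, \emph{Proc. Amer. Math. Soc.} 11 (1960).
\bibitem{AC} B. Andrews and J. Clutterbuck, Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue, \emph{Anal. PDE} 6 (2013).
\bibitem{BK} I. Bakelman and B. Kantor, Existence of spherically homeomorphic hypersurfaces in Euclidean space with prescribed mean curvature, \emph{Geometry and Topology} (Leningrad) 1 (1974).
\bibitem{BG} B. Bian and P. Guan, A microscopic convexity principle for nonlinear partial differential equations, \emph{Invent. Math.} 177 (2009).
\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, Asymptotic behavior of flows by powers of the Gaussian curvature, \emph{Acta Math.} 219 (2017).
\bibitem{BIS} P. Bryan, M. N. Ivaki and J. Scheuer, Constant rank theorems for curvature problems via a viscosity approach, \emph{Calc. Var. Partial Differential Equations} 62 (2023).
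\bibitem{CNS4} L. Caffarelli, L. Nirenberg and J. Spruck, Nonlinear second order elliptic equations IV. Starshaped compact Weingarten hypersurfaces, in \emph{Current Topics in Partial Differential Equations}, Kinokuniya, Tokyo, 1986.
\bibitem{CW} K.-S. Chou and X.-J. Wang, A variational theory of the Hessian equation, \emph{Comm. Pure Appl. Math.} 54 (2001).
\bibitem{De} Ph. Delano\"e, Plongements radiaux $S^n\hookrightarrow\RR^{n+1}$ \`a courbure de Gauss positive prescrite, \emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985).
\bibitem{G} P. Guan, A weighted gradient estimate for solutions of $L^p$ Christoffel-Minkowski problem, \emph{Math. Eng.} 5 (2023).
\bibitem{GLM} P. Guan, C.-S. Lin and X.-N. Ma, The Christoffel-Minkowski problem II: Weingarten curvature equations, \emph{Chinese Ann. Math. Ser. B} 27 (2006).
\bibitem{GX} P. Guan and C. Xia, $L^p$ Christoffel-Minkowski problem: the case $1<p<k+1$, \emph{Calc. Var. Partial Differential Equations} 57 (2018).
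\bibitem{HMS} C. Hu, X.-N. Ma and C. Shen, On the Christoffel-Minkowski problem of Firey's $p$-sum, \emph{Calc. Var. Partial Differential Equations} 21 (2004).
\bibitem{HI} Y. Hu and M. N. Ivaki, Prescribed $L_p$ curvature problem, arXiv:2312.02122.
\bibitem{MWW} X. Mei, G. Wang and L. Weng, Prescribed $L_p$ quotient curvature problem and related eigenvalue problem, arXiv:2402.12314.
\bibitem{Ol} V. Oliker, Hypersurfaces in $\RR^{n+1}$ with prescribed Gaussian curvature and related equations of Monge-Amp\`ere type, \emph{Comm. Partial Differential Equations} 9 (1984).
\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, Interior curvature bounds for a class of curvature equations, \emph{Duke Math. J.} 123 (2004).
\bibitem{Sp} J. Spruck, Geometric aspects of the theory of fully nonlinear elliptic equations, in \emph{Global Theory of Minimal Surfaces}, Clay Math. Proc. 2, 2005.
\bibitem{Tr} A. Treibergs, Existence and convexity for hyperspheres of prescribed mean curvature, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 12 (1985).
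\bibitem{TW} A. Treibergs and S. W. Wei, Embedded hyperspheres with prescribed mean curvature, \emph{J. Differential Geom.} 18 (1983).
\bibitem{Yau} S.-T. Yau, Problem section, in \emph{Seminar on Differential Geometry}, Ann. of Math. Stud. 102, Princeton, 1982.
\end{thebibliography}

\end{document}
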